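\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial_t}
\newcommand{\pn}{\partial_{\bf n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bx}{\bm{\xi}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bG}{\bm{G}}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1}\quad}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\sc #1}\quad}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\title{\bf A short proof of global well-posedness for a nonstandard viscous
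Cahn--Hilliard system with dynamic boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Colli, Gilardi and Sprekels proved that Podio-Guidugli's phase segregation
system, with a dynamic boundary condition for the order parameter and possibly
nonsmooth potentials, has a unique global strong solution. We give a simpler
proof of their theorem. The system is written as a fixed point equation for the
forcing term of a gradient flow. The global a priori bound reduces to a Gronwall
inequality for one scalar function, and a single Lipschitz estimate yields both
the convergence of the approximations and uniqueness. The boundedness, separation
and stability results of the same authors follow as short consequences.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a bounded smooth domain $\Omega\subset\R^3$ with boundary $\Gamma$,
and put $Q:=\Omega\times(0,T)$, $\Sigma:=\Gamma\times(0,T)$. The symbols $\pn$,
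$\nabla_\Gamma$ and $\Delta_\Gamma$ stand for the outer normal derivative, the
surface gradient and the Laplace--Beltrami operator. This note deals with the system
\begin{align}
&(1+2g(\rho))\,\pt\mu+\mu\,g'(\rho)\,\pt\rho-\Delta\mu=0&&\text{in }Q,\label{s1}\\
&\pn\mu=0&&\text{on }\Sigma,\label{s2}\\
&\pt\rho-\Delta\rho+\xi+\pi(\rho)=\mu\,g'(\rho),\quad\xi\in\beta(\rho)
 &&\text{in }Q,\label{s3}\\
&\pt\rho_\Gamma+\pn\rho-\Delta_\Gamma\rho_\Gamma+\xi_\Gamma+\pi_\Gamma(\rho_\Gamma)=u_\Gamma,
 \quad\xi_\Gamma\in\beta_\Gamma(\rho_\Gamma),\quad\rho_\Gamma=\rho_{|\Sigma}
 &&\text{on }\Sigma,\label{s4}\\
&\mu(0)=\mu_0,\quad\rho(0)=\rho_0,\quad\rho_\Gamma(0)=\rho_{0|\Gamma}.\label{s5}
\end{align}
Here $\mu$ is a chemical potential and $\rho$ an order parameter. The maximal
monotone graphs $\beta,\beta_\Gamma$ and the Lipschitz functions $\pi,\pi_\Gamma$
come from the convex and the remaining parts of two double-well potentials.
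Quartic, logarithmic and double-obstacle potentials are all allowed.

The bulk equations are a viscous version of the model of Podio-Guidugli \cite{PG}.
Under no-flux conditions they were solved in \cite{CGPS1} for $g(r)=r$ and in
\cite{CGPS2} for general $g$ and $\beta$. For the Allen--Cahn equation alone, the
boundary condition \eqref{s4} was treated by Calatroni and Colli \cite{CC}. The
well-posedness of \eqref{s1}--\eqref{s5} is the main theorem of Colli, Gilardi and
Sprekels \cite{CGS}; it is the starting point of the asymptotic analysis in
\cite{CGSlim}.

The only proof of that theorem known to us is the original one. It combines a
Yosida regularization with a time delay and solves the approximate problems by
arguments from \cite{CC,CGSnl}. Six a priori estimates follow. The hardest one
substitutes \eqref{s1} into the time derivative of \eqref{s3}, integrates by parts,
and has to be closed together with an $H^2$ bound for $\rho$. The boundedness of
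$\mu$ is taken from an iteration argument in \cite{CGPS1}. The proof ends with two
limit passages by compactness, an appeal to maximal parabolic regularity, and a
separate uniqueness argument based on \cite{CGPS2}.

Our proof rests on three observations.
\begin{enumerate}
\item If the whole forcing term
$\bF=(\mu g'(\rho)-\pi(\rho),\,u_\Gamma-\pi_\Gamma(\rho_\Gamma))$ is taken as the
unknown, then $\rho$ solves a gradient flow and $\mu$ a linear equation. The graphs
are regularized only in a stationary problem, and the system becomes $\bF=S\bF$.
\item The function $Z(t)=1+\int_0^t\!\int_\Omega|\mu\,\pt\rho|^2$ controls the
square of the natural norm of $\mu$ and the \emph{fourth} power of the natural norm
of $\pt\rho$. Because of this, H\"older's inequality closes the a priori estimate,
without any information on second derivatives of $\rho$.
\item Maximal regularity, which is used anyway for the regularity claimed in the
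theorem, can be applied at the outset. It then solves the linear equation and bounds
$\mu$, so no iteration for the $L^\infty$ norm is needed.
\end{enumerate}
One Lipschitz estimate for $S$ then shows that the approximations form a Cauchy
sequence and that the fixed point is unique.

Several devices are borrowed. The time delay and the energy identity for $\mu$ come
from \cite{CGPS1,CGPS2,CGS}, and the variable $\mu\sqrt{1+2g(\rho)}$ was introduced
in \cite{CGPS2} to prove uniqueness. Step~1 below is a stationary version of the
estimates of \cite{CC}, with the inequality \eqref{dom} of \cite[Lemma~A.1]{CF2};
for subdifferential formulations of \eqref{s3}--\eqref{s4} see \cite{CF1,CGNS}.
Freezing coefficients as in Step~3 is standard, see \cite{PS,ACFP}. The truncation in
Section~4 is the usual one, as in \cite{CGSlim}. We prove everything that we take
from these papers.

Section~2 contains the statements, including the two classical theorems on evolution
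equations on which we rely. The main theorem is proved in Section~3. Section~4
derives the two complementary results of \cite{CGS}.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use the Sobolev embedding
$H^1(\Omega)\subset L^6(\Omega)$, the standard elliptic theory for $\Delta$ and
$\Delta_\Gamma$ \cite{LM}, and the inequalities
\begin{align}
&\|v\|_{L^4(0,t;L^3(\Omega))}^2\le C\,\|v\|_{L^\infty(0,t;L^2(\Omega))}\,
 \|v\|_{L^2(0,t;H^1(\Omega))},\label{L43}\\
&\|v\|_\infty\le C\,\|v\|_2^{1/4}\,\|v\|_{H^2(\Omega)}^{3/4},\label{GN}\\
&\|v\|_\infty+\|\pn v\|_{L^2(\Gamma)}\le\gamma\,\|v\|_{H^2(\Omega)}+C_\gamma\|v\|_2
 \quad\text{for all }\gamma>0,\label{Ehr}
\end{align}
whose constants depend only on $\Omega$ and $\gamma$. The first follows from
$\|v\|_3^2\le\|v\|_2\|v\|_6$; the others are the Gagliardo--Nirenberg and Ehrling
inequalities. Finally, the trace theorem \cite[Thm.~III.4.10.2]{Amann} gives the
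continuous embedding
\begin{equation}\label{emb}
W^{1,8}(0,T;L^2(\Omega))\cap L^8(0,T;H^2(\Omega))\subset C^0([0,T];H^{5/3}(\Omega)),
\end{equation}
and $H^{5/3}(\Omega)\subset C^0(\overline\Omega)\cap W^{1,3}(\Omega)$.

\section{Assumptions and main results}

Let $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $W:=\{v\in H^2(\Omega):\pn v=0\}$,
$H_\Gamma:=L^2(\Gamma)$ and $V_\Gamma:=H^1(\Gamma)$. Bold letters denote pairs
$\bv=(v,v_\Gamma)$, and
\[
\cH:=H\times H_\Gamma,\quad
\cV:=\{\bv\in V\times V_\Gamma:v_\Gamma=v_{|\Gamma}\},\quad
\cW:=\cV\cap(H^2(\Omega)\times H^2(\Gamma)).
\]
The inner product of $\cH$ is $(\cdot,\cdot)_\cH$. The element of least modulus of
$\beta(r)$ is $\beta^\circ(r)$, and likewise for $\beta_\Gamma$. Our hypotheses are:

\begin{description}
\item[(A1)] $\mu_0\in W$, $\mu_0\ge0$, and $\br_0:=(\rho_0,\rho_{0|\Gamma})\in\cW$.
\item[(A2)] $u_\Gamma\in H^1(0,T;H_\Gamma)$.
\item[(A3)] $\beta$ and $\beta_\Gamma$ are the subdifferentials of convex lower
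semicontinuous functions $\widehat\beta,\widehat\beta_\Gamma:\R\to[0,+\infty]$ that
vanish at $0$.
\item[(A4)] $\pi$ and $\pi_\Gamma$ are Lipschitz continuous on $\R$.
\item[(A5)] $g\in C^1(\overline{D(\beta)})$ is nonnegative and bounded, and $g'$ is
bounded and Lipschitz continuous.
\item[(A6)] $\beta^\circ(\rho_0)\in H$ and $\beta_\Gamma^\circ(\rho_{0|\Gamma})\in H_\Gamma$.
\item[(A7)] $D(\beta_\Gamma)\subset D(\beta)$, and
$|\beta^\circ|\le\eta\,|\beta_\Gamma^\circ|+C_\Gamma$ on $D(\beta_\Gamma)$ for some
$\eta>0$ and $C_\Gamma\ge0$.
\end{description}
Enlarging $\eta$, we may suppose that $\eta\ge1$. The main result is
\cite[Thm.~2.1]{CGS}.

\head{Theorem 2.1:}{\em Under {\bf (A1)}--{\bf (A7)}, problem
\eqref{s1}--\eqref{s5} has exactly one solution $(\mu,\rho,\rho_\Gamma,\xi,\xi_\Gamma)$
with $\mu\ge0$ a.e.\ in $Q$ and}
\begin{align}
&\mu\in W^{1,p}(0,T;H)\cap C^0([0,T];V)\cap L^p(0,T;W)\cap L^\infty(Q)
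 \quad\text{for all }p\in[1,+\infty),\label{rmu}\\
&\br=(\rho,\rho_\Gamma)\in W^{1,\infty}(0,T;\cH)\cap H^1(0,T;\cV)\cap L^\infty(0,T;\cW),
 \label{rrho}\\
&\bx=(\xi,\xi_\Gamma)\in L^\infty(0,T;\cH).\label{rxi}
\end{align}

\head{Remark 2.2:}In \cite{CGS} it is also assumed that $g$ is concave and of class
$C^2$, and that $\widehat\beta(\rho_0)$ and $\widehat\beta_\Gamma(\rho_{0|\Gamma})$ are
integrable. We do not use the former, and the latter follows from {\bf (A6)}.

The next two statements contain \cite[Thms.~2.3 and 2.4]{CGS}.

\head{Theorem 2.3:}{\em If, in addition, $u_\Gamma\in L^\infty(\Sigma)$ and
$\beta^\circ(\rho_0)\in L^\infty(\Omega)$, then $\xi\in L^\infty(Q)$.}

\head{Theorem 2.4:}{\em Add to the hypotheses of Theorem~2.3 the condition}
\begin{description}
\item[(A8)] $D(\beta)=D(\beta_\Gamma)=(r_-,r_+)$, where $-\infty\le r_-<r_+\le+\infty$.
\end{description}
{\em Then $\rho$ takes its values in a compact interval $[r_*,r^*]\subset(r_-,r_+)$
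determined by the data, and $\xi_\Gamma\in L^\infty(\Sigma)$. Suppose also that
$\widehat\beta,\widehat\beta_\Gamma\in C^2(r_-,r_+)$. Then the solutions belonging to
two sources $u_{1,\Gamma},u_{2,\Gamma}\in H^1(0,T;H_\Gamma)\cap L^\infty(\Sigma)$
satisfy, for all $t\in(0,T]$,
\begin{align}
&\|\mu_1-\mu_2\|_{L^\infty(0,t;H)\cap L^2(0,t;V)}
+\|\br_1-\br_2\|_{H^1(0,t;\cH)\cap C^0([0,t];\cV)\cap L^2(0,t;\cW)}\notag\\
&\quad\le C\,\|u_{1,\Gamma}-u_{2,\Gamma}\|_{L^2(0,t;H_\Gamma)},\label{stab}
\end{align}
where $C$ depends only on the data, including the norms of the two sources.}

Besides elementary properties of maximal monotone operators \cite[Ch.~II]{Brezis}, we
use the following results, valid in any Hilbert space $X$.

\begin{description}
\item[(B)] (Brezis \cite[Thms.~3.4 and 3.6]{Brezis}.) Let $\varphi:X\to[0,+\infty]$ be
convex and lower semicontinuous, $\varphi(v_0)<+\infty$, and $f\in L^2(0,T;X)$. There is
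a unique $v\in H^1(0,T;X)$ with $v'+\partial\varphi(v)\ni f$ a.e.\ and $v(0)=v_0$.
Moreover, $\int_0^t\|v'\|_X^2\le2\varphi(v_0)+\int_0^t\|f\|_X^2$ for $t\le T$.
\item[(S)] (de Simon \cite{dS}.) Let $\Theta$ be a nonnegative self-adjoint operator in
$X$, $1<p<\infty$, $J=(t_0,t_1)$ a bounded interval, and $f\in L^p(J;X)$. There is a
unique $w\in W^{1,p}(J;X)\cap L^p(J;D(\Theta))$ with $w'+\Theta w=f$ and $w(t_0)=0$.
Moreover, $\|w'\|_{L^p(J;X)}+\|\Theta w\|_{L^p(J;X)}\le c_p\|f\|_{L^p(J;X)}$, where
$c_p$ depends only on $p$.
\end{description}

\section{Existence and uniqueness}

\head{Proof of Theorem 2.1:}Steps 1--3 solve the two equations separately for a given
forcing term $\bF\in\cF:=H^1(0,T;\cH)$. Step~4 defines the map $S$, and Steps 5 and 6
show that it has exactly one fixed point. Constants denoted by $C$ depend only on the
data. Constants denoted by $C_R$ may also depend on a bound $R$ for the $\cF$-norms of
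the forcing terms involved.

\step{Step 1: The stationary operator.}Define
\begin{align*}
&\fa(\bv,\bw):=\int_\Omega\nabla v\cdot\nabla w
 +\int_\Gamma\nabla_\Gamma v_\Gamma\cdot\nabla_\Gamma w_\Gamma\quad\text{on }\cV\times\cV,\\
&L\bv:=(-\Delta v,\ \pn v-\Delta_\Gamma v_\Gamma)\quad\text{on }\cW,\\
&B\bv:=\{\bx\in\cH:\ \xi\in\beta(v)\text{ a.e.\ in }\Omega,\
 \xi_\Gamma\in\beta_\Gamma(v_\Gamma)\text{ a.e.\ on }\Gamma\},
\end{align*}
and $A:=L+B$ with domain $\cW\cap D(B)$. The operator $B$ is maximal monotone in $\cH$,
and $(L\bv,\bw)_\cH=\fa(\bv,\bw)$ by Green's formula. The functional
\[
\varphi(\bv):=\frac12\,\fa(\bv,\bv)+\int_\Omega\widehat\beta(v)
+\int_\Gamma\widehat\beta_\Gamma(v_\Gamma)\quad\text{on }\cV,\qquad
\varphi:=+\infty\quad\text{on }\cH\setminus\cV,
\]
is proper, convex and lower semicontinuous on $\cH$. We claim that
\begin{equation}\label{ell}
A=\partial\varphi,\qquad\text{and}\qquad
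\|\bv\|_\cW\le C(1+\|\bv\|_\cH+\|\bG\|_\cH)\quad\text{whenever }\bG\in A\bv.
\end{equation}
Green's formula gives $A\subset\partial\varphi$. Since $I+A$ is then injective, both
claims follow, by Minty's theorem, once we show that $\bv+A\bv\ni\bG$ has for every
$\bG\in\cH$ a solution with $\|\bv\|_\cW\le C(1+\|\bG\|_\cH)$.

Let $\beta^\eps$, $\beta_\Gamma^\eps$ and $B^\eps$ be the Yosida approximations at the
level $\eps>0$. The first two have the sign of their argument, and
\begin{equation}\label{dom}
|\beta^\eps(r)|\le\eta\,|\beta_\Gamma^\eps(r)|+C_\Gamma\quad\text{for all }r\in\R.
\end{equation}
Indeed, let $r\ge0$ (the other case is symmetric), and put $s:=r-\eps\beta^\eps(r)$ and
$s_\Gamma:=r-\eps\beta_\Gamma^\eps(r)$. Then $\beta^\eps(r)\in\beta(s)$ and
$\beta_\Gamma^\eps(r)\in\beta_\Gamma(s_\Gamma)$. If $s_\Gamma\le s$, then
$\beta^\eps(r)\le\beta_\Gamma^\eps(r)$. If $s_\Gamma>s$, then monotonicity and {\bf (A7)}
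give $\beta^\eps(r)\le\beta^\circ(s_\Gamma)\le\eta\beta_\Gamma^\eps(r)+C_\Gamma$.

Minimizing a coercive convex functional on $\cV$, we find a weak solution
$\bv=\bv^\eps\in\cV$ of
\begin{equation}\label{res}
\bv+L\bv+B^\eps\bv=\bG.
\end{equation}
It lies in $\cW$. In fact, the bulk equation gives $\Delta v\in H$, so
$\pn v\in H^{-1/2}(\Gamma)$. The boundary equation now gives
$v_\Gamma\in H^{3/2}(\Gamma)$. Hence $v\in H^2(\Omega)$ and $\pn v\in H_\Gamma$, and
finally $v_\Gamma\in H^2(\Gamma)$.

Testing \eqref{res} by $\bv$ yields $\|\bv\|_\cH\le\|\bG\|_\cH$. Next we test by
$\bw:=(\beta^\eps(v),\beta^\eps(v_\Gamma))\in\cV$. As $(\bv,\bw)_\cH$ and $\fa(\bv,\bw)$
are nonnegative, \eqref{dom} implies
\[
\eta^{-1}\|\bw\|_\cH^2-C\|\bw\|_\cH\le(B^\eps\bv,\bw)_\cH\le\|\bG\|_\cH\|\bw\|_\cH.
\]
Thus $\|\beta^\eps(v)\|_2$, and therefore $\|\Delta v\|_2$, is at most
$C(1+\|\bG\|_\cH)$. Multiplying the boundary equation by $-\Delta_\Gamma v_\Gamma$ and
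using the monotonicity of $\beta^\eps_\Gamma$, we get
$\|\Delta_\Gamma v_\Gamma\|_{H_\Gamma}\le\|G_\Gamma-v_\Gamma-\pn v\|_{H_\Gamma}$. The
elliptic estimates on $\Gamma$ and for the Dirichlet problem in $\Omega$ now give
\[
\|\bv\|_\cW\le C(1+\|\bG\|_\cH+\|\pn v\|_{H_\Gamma}),
\]
and the last term is absorbed by \eqref{Ehr}. So $\|\bv^\eps\|_\cW\le C(1+\|\bG\|_\cH)$.
Along a sequence $\eps\searrow0$, $\bv^\eps$ tends to some $\bv$ weakly in $\cW$ and
strongly in $\cH$, and $B^\eps\bv^\eps\to\bG-\bv-L\bv$ weakly in $\cH$. This limit
belongs to $B\bv$, because $B^\eps\bv^\eps\in B(\bv^\eps-\eps B^\eps\bv^\eps)$ and $B$
is maximal monotone. This proves \eqref{ell}.

\step{Step 2: The order parameter.}By {\bf (A1)} and {\bf (A6)}, we can fix some
$\bG_0\in A\br_0$. In view of \eqref{ell} and {\bf (B)}, for each $\bF\in\cF$ the problem
\begin{equation}\label{flow}
\pt\br+A\br\ni\bF,\qquad\br(0)=\br_0,
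\end{equation}
has a unique solution in $H^1(0,T;\cH)$, and
\begin{equation}\label{r0}
\|\br(t)\|_\cH^2+\int_0^t\|\pt\br\|_\cH^2\ds\le C\Bigl(1+\int_0^t\|\bF\|_\cH^2\ds\Bigr).
\end{equation}
Since $B$ is monotone, any two solutions of $\pt\br_i+A\br_i\ni\bF_i$ satisfy
\begin{equation}\label{mon}
\frac12\ddt\|\br_1-\br_2\|_\cH^2+\fa(\br_1-\br_2,\br_1-\br_2)
\le(\bF_1-\bF_2,\br_1-\br_2)_\cH.
\end{equation}
If both start from $\br_0$, Gronwall's lemma yields
\begin{equation}\label{rdiff}
\|\br_1-\br_2\|^2_{L^\infty(0,t;\cH)\cap L^2(0,t;\cV)}\le C\Lambda(t),
\qquad\text{where}\quad\Lambda(t):=\int_0^t\|\bF_1-\bF_2\|_\cH^2\ds.
\end{equation}
Now let $d_hv:=(v(\cdot+h)-v)/h$. Applying \eqref{mon} to $\br$ and the constant
solution $\br_0$, whose forcing term is $\bG_0$, we find
$\|d_h\br(0)\|_\cH\le h^{-1}\int_0^h\|\bF-\bG_0\|_\cH\ds$. Applying it to
$\br(\cdot+h)$ and $\br$, we find, for $t\le T-h$,
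\[
\|d_h\br\|^2_{L^\infty(0,t;\cH)\cap L^2(0,t;\cV)}
\le C\Bigl(\|d_h\br(0)\|_\cH^2+\int_0^t\|d_h\bF\|_\cH\,\|d_h\br\|_\cH\ds\Bigr).
\]
Both $\bF$ and $\br$ belong to $H^1(0,T;\cH)$, so we may let $h\searrow0$. For $t<T$, and
hence also for $t=T$, we obtain
\begin{equation}\label{r1}
\|\pt\br\|^2_{L^\infty(0,t;\cH)\cap L^2(0,t;\cV)}
\le C\bigl(1+\|\bF(0)\|_\cH^2+\|\pt\bF\|_{L^2(0,t;\cH)}\,\|\pt\br\|_{L^2(0,t;\cH)}\bigr).
\end{equation}
In particular, $\bF-\pt\br\in A\br$ is bounded in $L^\infty(0,T;\cH)$. By \eqref{ell},
$\br$ is bounded, and thus weakly continuous, with values in $\cW$. Hence $\br$ and
$\bx:=\bF-\pt\br-L\br\in B\br$ satisfy \eqref{rrho}--\eqref{rxi}. Using also \eqref{GN},
we conclude that
\begin{equation}\label{rR}
\|\br\|_{W^{1,\infty}(0,T;\cH)\cap L^\infty(0,T;\cW)}\le C_R,\qquad
\|\rho(t)-\rho(s)\|_\infty\le C_R\,|t-s|^{1/4}.
\end{equation}

\step{Step 3: The chemical potential.}The function $\rho$ just found takes values in
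$\overline{D(\beta)}$, so we can set
\[
m:=1+2g(\rho),\qquad c:=g'(\rho)\,\pt\rho=\tfrac12\pt m,\qquad
Pw:=m\,\pt w-\Delta w+c\,w.
\]
Note that $1\le m\le C$ and $\|c\|_{L^\infty(0,T;H)}\le C_R$. For $1<p<\infty$ and an
interval $J$, let $X_p(J):=W^{1,p}(J;H)\cap L^p(J;W)$. We claim that the linear problem
\begin{equation}\label{lin}
P\mu=0,\qquad\mu(0)=\mu_0,
\end{equation}
has a unique solution in $X_p(0,T)$, with norm bounded in terms of $p$, $R$ and the data.

Let $J=(t_0,t_0+\delta)\subset(0,T)$. On $X_p^0(J):=\{w\in X_p(J):w(t_0)=0\}$ we have
$\|w\|_{L^p(J;H)}\le\delta\|\pt w\|_{L^p(J;H)}$, so
$[w]:=\|\pt w\|_{L^p(J;H)}+\|\Delta w\|_{L^p(J;H)}$ is an equivalent norm. The operator
$-m(t_0)^{-1}\Delta$ with domain $W$ is nonnegative and self-adjoint in
$L^2(\Omega;m(t_0)\,{\rm d}x)$. By {\bf (S)}, $P_0:=m(t_0)\pt-\Delta$ is therefore an
isomorphism from $X_p^0(J)$ onto $L^p(J;H)$, and $\|P_0^{-1}\|\le\kappa$ with $\kappa$
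depending only on $p$ and $\sup g$. From \eqref{rR}, \eqref{Ehr} and
$\|cw\|_2\le\|c\|_2\|w\|_\infty$ we obtain
\[
\|(P-P_0)w\|_{L^p(J;H)}\le C_R\,(\delta^{1/4}+\gamma+C_\gamma\delta)\,[w]
\le\frac1{2\kappa}\,[w],
\]
if first $\gamma$ and then $\delta=T/n$ are chosen small, independently of $t_0$. So
$P:X_p^0(J)\to L^p(J;H)$ is an isomorphism too, and $\|P^{-1}\|\le2\kappa$.

We now solve \eqref{lin} successively on the $n$ intervals of length $\delta$. On the
first one put $\widetilde\mu:=\mu_0$. On each later one, with left endpoint $t_0$, put
$\widetilde\mu(t):=\mu(2t_0-t)$. In both cases $\widetilde\mu\in X_p(J)$ has the required
value at $t_0$, and the only possible continuation is $\mu=\widetilde\mu+w$, where
$w\in X_p^0(J)$ solves $Pw=-P\widetilde\mu$. This proves the claim.

By uniqueness, $\mu$ does not depend on $p$. Together with \eqref{emb}, this gives
\eqref{rmu} and
\begin{equation}\label{mR}
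\|\mu\|_{L^8(0,T;W)}+\|\mu\|_{L^\infty(Q)}+\|\mu\|_{L^\infty(0,T;W^{1,3}(\Omega))}\le C_R.
\end{equation}
Since $\pt m=2c$, multiplication of \eqref{lin} by $\mu$ gives
$\frac12\ddt\int_\Omega m\mu^2+\|\nabla\mu\|_2^2=0$. Hence
\begin{equation}\label{m0}
\|\mu\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le C,
\end{equation}
with $C$ independent of $\bF$. Multiplication by $-\mu^-$ gives the same identity for the
negative part $\mu^-$, so $\mu\ge0$.

\step{Step 4: The fixed point map.}For $\bF\in\cF$, let $\br$ and $\mu$ solve
\eqref{flow} and \eqref{lin}, and define
\[
S\bF:=\bigl(\mu\,g'(\rho)-\pi(\rho),\ u_\Gamma-\pi_\Gamma(\rho_\Gamma)\bigr).
\]
By {\bf (A2)}, {\bf (A4)}, {\bf (A5)} and the boundedness of $\mu$, we have $S\bF\in\cF$ and
\begin{equation}\label{dS}
\|\pt(S\bF)\|_\cH\le C\bigl(\|\pt\mu\|_2+\|\mu\,\pt\rho\|_2+\|\pt\br\|_\cH
+\|\pt u_\Gamma\|_{H_\Gamma}\bigr)\quad\text{a.e.\ in }(0,T).
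\end{equation}
The initial value $\bF_0:=(S\bF)(0)$ is determined by the data alone. A fixed point of
$S$ yields a solution as in Theorem~2.1. Conversely, for any such solution the pair
$(\mu g'(\rho)-\pi(\rho),u_\Gamma-\pi_\Gamma(\rho_\Gamma))$ lies in $\cF$. By uniqueness
for \eqref{flow} and \eqref{lin}, it is a fixed point of $S$ and it determines the
solution. So it remains to prove that $S$ has exactly one fixed point.

We first show that, for $\bF_1,\bF_2\in\cF$ of norm at most $R$ and all $t\in[0,T]$,
\begin{equation}\label{lip}
\|(S\bF_1-S\bF_2)(t)\|_\cH^2\le C_R\int_0^t\|\bF_1-\bF_2\|_\cH^2\ds=C_R\,\Lambda(t).
\end{equation}
Let $b_i:=(1+2g(\rho_i))^{-1/2}$ and $z_i:=\mu_i/b_i$. Then \eqref{lin} reads
$\pt z_i=b_i\Delta\mu_i$. Put
\[
\rho:=\rho_1-\rho_2,\quad\mu:=\mu_1-\mu_2,\quad z:=z_1-z_2,\quad
y:=b_1z,\quad e:=(b_1-b_2)z_2,
\]
so that $\mu=y+e$ and $|y|\le|z|\le C|y|$. The function $(1+2g)^{-1/2}$ and its derivative
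are bounded and Lipschitz continuous, and $|z_2|\le C_R$. Therefore
\[
|e|+|\nabla e|\le C_R\bigl(|\nabla\rho|+|\rho|\,(1+|\nabla\rho_2|+|\nabla\mu_2|)\bigr).
\]
By \eqref{rR} and \eqref{mR}, $\nabla\rho_2$ and $\nabla\mu_2$ are bounded in
$L^3(\Omega)$ uniformly in time, whence $\|e\|_V\le C_R\|\rho\|_V$. Now multiply
$\pt z=b_1\Delta\mu+(b_1-b_2)\Delta\mu_2$ by $z$ and integrate over $\Omega$:
\begin{align*}
\frac12\ddt\|z\|_2^2+\|\nabla y\|_2^2
&=-\int_\Omega\nabla e\cdot\nabla y+\int_\Omega(b_1-b_2)\,\Delta\mu_2\,z\\
&\le C_R\bigl(\|\rho\|_V+\|\rho\|_3\|\Delta\mu_2\|_2\bigr)\|y\|_V.
\end{align*}
Young's inequality and $\|y\|_2\le\|z\|_2$ lead to
\[
\ddt\|z\|_2^2+\|y\|_V^2\le2\|z\|_2^2
+C_R\bigl(\|\rho\|_V^2+\|\rho\|_3^2\|\Delta\mu_2\|_2^2\bigr).
\]
The integral of the last bracket over $(0,t)$ is at most $C_R\Lambda(t)$, by
\eqref{rdiff}, \eqref{L43} and the bound for $\Delta\mu_2$ in $L^4(0,T;H)$. As $z(0)=0$
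and $\mu=y+e$, Gronwall's lemma and \eqref{rdiff} give
\begin{equation}\label{mdiff}
\|\mu_1-\mu_2\|^2_{L^\infty(0,t;H)\cap L^2(0,t;V)}\le C_R\,\Lambda(t).
\end{equation}
Finally, $\|S\bF_1-S\bF_2\|_\cH\le C_R(\|\mu_1-\mu_2\|_2+\|\br_1-\br_2\|_\cH)$ because
$\mu_2$ is bounded. So \eqref{lip} follows from \eqref{rdiff} and \eqref{mdiff}.

\step{Step 5: Approximation and a priori estimates.}For $N\in\mathbb N$, let $\tau:=T/N$
and $(\cT\bF)(t):=\bF(\max\{t-\tau,0\})$. The equation
\begin{equation}\label{delay}
\bF=\cT S\bF
\end{equation}
has a solution in $\cF$. To see this, start from the constant $\bF^0:=\bF_0$ and put
$\bF^{k}:=\cT S\bF^{k-1}$. Then $\bF^1=\bF^0$ on $[0,\tau]$. By \eqref{lip} and induction,
$\bF^k=\bF^{k-1}$ on $[0,k\tau]$ for $k\le N$. Thus $\bF^{N-1}$ solves \eqref{delay}.

Let $\bF$ be this solution, with associated $\br$ and $\mu$. We have $\bF(0)=\bF_0$ and
\begin{equation}\label{shift}
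\int_0^t\|\bF\|_\cH^2\ds\le C+\int_0^t\|S\bF\|_\cH^2\ds,\qquad
\|\pt\bF\|_{L^2(0,t;\cH)}\le\|\pt(S\bF)\|_{L^2(0,t;\cH)}.
\end{equation}
The constants in the next two estimates are independent of $N$.

\step{First estimate:}From \eqref{m0} we get $\|S\bF\|_\cH\le C(1+\|\br\|_\cH)$. Inserting
this in \eqref{shift} and \eqref{r0} and applying Gronwall's lemma, we obtain
\begin{equation}\label{first}
\|\br\|_{H^1(0,T;\cH)}+\|S\bF\|_{L^\infty(0,T;\cH)}\le C.
\end{equation}

\step{Second estimate:}The function
\[
Z(t):=1+\int_0^t\|\mu\,\pt\rho\|_2^2\ds
\]
is finite and continuous, since $\mu$ is bounded. Multiply \eqref{lin} by $\pt\mu$ and use
$m\ge1$, Young's inequality and \eqref{m0}. This gives
\begin{equation}\label{Z1}
\|\mu(t)\|_V^2+\int_0^t\|\pt\mu\|_2^2\ds\le C\,Z(t).
\end{equation}
Consequently, by \eqref{shift}, \eqref{dS} and \eqref{first},
\begin{equation}\label{Z2}
\|\pt\bF\|_{L^2(0,t;\cH)}\le\|\pt(S\bF)\|_{L^2(0,t;\cH)}\le C\,Z(t)^{1/2}.
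\end{equation}
The factor $\|\pt\br\|_{L^2(0,t;\cH)}$ in \eqref{r1} is already bounded by \eqref{first}.
Hence \eqref{r1}, \eqref{Z2} and \eqref{L43} imply
\begin{equation}\label{Z3}
\|\pt\rho\|^2_{L^4(0,t;L^3(\Omega))}\le C\,Z(t)^{1/2}.
\end{equation}
By H\"older's inequality, \eqref{Z1} and \eqref{Z3},
\[
Z(t)\le1+\|\mu\|^2_{L^4(0,t;L^6(\Omega))}\,\|\pt\rho\|^2_{L^4(0,t;L^3(\Omega))}
\le1+C\Bigl(\int_0^t\|\mu\|_V^2\,Z\ds\Bigr)^{1/2}Z(t)^{1/2}.
\]
Dividing by $Z(t)^{1/2}\ge1$ and squaring, we arrive at
\[
Z(t)\le2+C\int_0^t\|\mu(s)\|_V^2\,Z(s)\ds.
\]
The weight $\|\mu\|_V^2$ is bounded in $L^1(0,T)$ by \eqref{m0}, so Gronwall's lemma yields
$Z(T)\le C$. In view of \eqref{first} and \eqref{Z2}, there is a constant $R$, depending only
on the data, such that
\begin{equation}\label{apriori}
\|\bF\|_\cF+\|S\bF\|_\cF\le R.
\end{equation}

\step{Step 6: Conclusion.}Write $\bF_N$ for the solution of \eqref{delay}. By
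\eqref{apriori},
\begin{equation}\label{defect}
\|(\bF_N-S\bF_N)(t)\|_\cH\le R\,(T/N)^{1/2}\quad\text{for all }t\in[0,T].
\end{equation}
Combining this with \eqref{lip}, we get
\[
\|(\bF_N-\bF_M)(t)\|_\cH^2\le C_R\Bigl(\frac1N+\frac1M+\int_0^t\|\bF_N-\bF_M\|_\cH^2\ds\Bigr).
\]
By Gronwall's lemma, $(\bF_N)$ is a Cauchy sequence in $C^0([0,T];\cH)$. Its limit $\bF$
lies in $\cF$ and has norm at most $R$. Then $S\bF_N\to S\bF$ uniformly by \eqref{lip}, and
\eqref{defect} gives $\bF=S\bF$. If $\bF_1$ and $\bF_2$ are any two fixed points, then
\eqref{lip}, with $R$ a bound for their norms, reads $\Lambda'\le C_R\Lambda$. As
$\Lambda(0)=0$, they coincide.\qed

\section{Further regularity and stability}

In this section $\bF=(F,F_\Gamma)$ is the fixed point constructed above, so that
$\pt\br+L\br+\bx=\bF$.

\head{Proof of Theorem 2.3:}Since $\mu$, $\rho$ and $u_\Gamma$ are bounded, $|F|$ and
$|F_\Gamma|$ are bounded by a constant $M$ that depends only on the data. Fix
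$K>\eta M+C_\Gamma+\|\beta^\circ(\rho_0)\|_\infty$. We prove that $\xi\le K$; the bound
$\xi\ge-K$ is symmetric. The range of $\beta$ is an interval containing $0$. If it does not
contain $K$, there is nothing to prove.

Otherwise $K\in\beta(r^*)$ for some $r^*\ge0$. The choice of $K$ and the continuity of
$\rho_0$ force $\rho_0\le r^*$ on $\overline\Omega$. Where $\rho>r^*$, we have
$\xi\ge K\ge F$. Where $\rho_\Gamma>r^*$, we have $\xi_\Gamma\ge0$, and {\bf (A7)} gives
$\xi_\Gamma\ge(K-C_\Gamma)/\eta\ge F_\Gamma$. Testing by
$\bw:=((\rho-r^*)^+,(\rho_\Gamma-r^*)^+)$, we therefore find $\ddt\|\bw\|_\cH^2\le0$. Since
$\bw(0)=0$, it follows that $\rho\le r^*$. On $\{\rho<r^*\}$, monotonicity gives $\xi\le K$.
On the level set $\{\rho=r^*\}$, both $\pt\rho$ and $\Delta\rho$ vanish almost everywhere
\cite[Lemma~7.7]{GT}, so $\xi=F\le K$ there as well.\qed

\head{Proof of Theorem 2.4:}If $K$ is in the range of $\beta$, we have just shown that
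$\rho\le r^*$ with $r^*\in D(\beta)=(r_-,r_+)$. If not, then $\beta$ is bounded above, and
maximality forces $r_+=+\infty$. In that case we take for $r^*$ the bound on $|\rho|$ given
by \eqref{rR}. The number $r_*$ is found in the same way. The graph $\beta_\Gamma$ is bounded
on compact subsets of the interior of its domain, so $\xi_\Gamma\in L^\infty(\Sigma)$.

For \eqref{stab}, let $u:=u_{1,\Gamma}-u_{2,\Gamma}$, let $\bF_1,\bF_2$ be the two fixed
points, and let $S$ be the map built with $u_{1,\Gamma}$. Then
$\bF_1-\bF_2=S\bF_1-S\bF_2+(0,u)$. By \eqref{lip},
$\Lambda'\le C\Lambda+2\|u\|_{H_\Gamma}^2$, whence
$\Lambda(t)\le C\|u\|^2_{L^2(0,t;H_\Gamma)}$. Now \eqref{mdiff} gives the required bound for
$\mu_1-\mu_2$. The difference $\br:=\br_1-\br_2$ satisfies
\[
\pt\br+L\br=\bG:=\bF_1-\bF_2-(\bx_1-\bx_2),\qquad\br(0)=0.
\]
The functions $\beta$ and $\beta_\Gamma$ are Lipschitz continuous on a compact interval that
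contains the values of $\rho_1$ and $\rho_2$. Hence
$\|\bG\|^2_{L^2(0,t;\cH)}\le C\Lambda(t)$ by \eqref{rdiff}. Testing by $\pt\br$ bounds $\br$
in $H^1(0,t;\cH)\cap C^0([0,t];\cV)$ by $C\Lambda(t)^{1/2}$, and the equation gives the same
bound for $L\br$ in $L^2(0,t;\cH)$. Finally, \eqref{ell} with $\beta=\beta_\Gamma=0$ yields
$\|\bv\|_\cW\le C(\|\bv\|_\cH+\|L\bv\|_\cH)$ by homogeneity. This provides the bound in
$L^2(0,t;\cW)$ and completes the proof of \eqref{stab}.\qed

\end{document}
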